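# A short proof of the Chan–Chow–Ma–Zhang scalar curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Chow, Ma and Zhang proved that, on a noncollapsed ancient Ricci flow, a lower bound for the scalar curvature near the $H_n$-centers of a point implies a global lower bound. Their proof uses Perelman's differential Harnack inequality and a space-time barrier. We give a proof of a few lines that uses neither: we place a tent function under the scalar curvature at one earlier time and evolve it by the heat equation. The resulting constants do not depend on the entropy.

## 1. The theorem

Let $(M^n,g_t)_{t\le0}$ be a connected ancient Ricci flow with complete time slices. Write $\tau=|t|$ and $\Box=\partial_t-\Delta_{g_t}$, and let $K(x,t\,|\,y,s)$ be the minimal heat kernel of $\Box$. Fix $o\in M$. For $t<0$ set
$$
d\nu_t=K(o,0\,|\,\cdot,t)\,dg_t=(4\pi\tau)^{-n/2}e^{-f_t}\,dg_t .
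$$
The pointed Nash entropy and its infimum are
$$
\mathcal N(\tau)=\int_M f_t\,d\nu_t-\frac n2,\qquad \mu_\infty=\inf_{\tau>0}\mathcal N(\tau).
$$
A point $(z,t)$ is an *$H_n$-center* of $(o,0)$ if
$$
\int_M d_t(z,\cdot)^2\,d\nu_t\le H_n\tau,\qquad H_n=\frac{(n-1)\pi^2}{2}+4 .
$$
A *finite-time singularity model* is a complete nonflat ancient flow that is an $\mathbb F$-limit, in the sense of [B2], of blow-ups of a closed Ricci flow with a finite-time singularity.

The hypothesis on the scalar curvature is that there are constants $a_0,D>0$ and $H_n$-centers $(z_t,t)$ of $(o,0)$ such that
$$
R(\cdot,t)\ge\frac{a_0}{1+\tau}\quad\text{on } B_t\big(z_t,D\sqrt{1+\tau}\big)\quad\text{for every }t<0. \tag{S}
$$

**Theorem (Chan–Chow–Ma–Zhang [CCMZ, Theorem 2.1]).** *Suppose that the flow is a finite-time singularity model, or that it has bounded curvature on compact time intervals and $\mu_\infty>-\infty$. If (S) holds with $D\ge\underline D(n,\mu_\infty)$, then*
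$$
(1+\tau)R(x,t)\ge\frac{c(n,\mu_\infty,a_0)}{f_t(x)+C(n)-\mu_\infty}\qquad\text{on }M\times(-\infty,0).
$$

### Previous work

Chow, Lu and Yang [CLY] used a barrier argument to show that the scalar curvature of a nonflat noncompact shrinker decays at most quadratically. Chan, Ma and Zhang [CMZ2] extended this to noncollapsed $\mathbb F$-limit metric solitons that are not Ricci flat. Deng, Wang and Zhang [DWZ, §5.2] use conjugate heat kernels and $\mathbb F$-compactness to bound $R$ from below on certain ancient flows with $\operatorname{Ric}\ge0$.

The only proof of the theorem above that I know is the original one, a parabolic version of the argument of [CLY]. It starts from Bamler's Gaussian upper bound and sets $\rho=\sqrt{1+\tau}\,(f_t+C-\mu_\infty)$. Perelman's differential Harnack inequality then yields a differential inequality for
$$
\sqrt{1+\tau}\,R-c\rho^{-1}-4cA\sqrt{1+\tau}\,\rho^{-2}.
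$$
The maximum principle is applied after controlling this function at spatial infinity, as $t\to0$, and as $t\to-\infty$.

### What is new

The main contribution is a simpler proof. It also gives a stronger statement, in terms of the mean distance
$$
W_t(x)=\int_M d_t(x,y)\,d\nu_t(y).
$$
For an $H_n$-center $(z_t,t)$, the Cauchy–Schwarz and triangle inequalities give
$$
W_t(z_t)\le\sqrt{H_n\tau},\qquad W_t(x)\le d_t(x,z_t)+\sqrt{H_n\tau}. \tag{1}
$$

**Theorem 1.** *Let $(M^n,g_t)_{t\le0}$ be a complete ancient Ricci flow satisfying (S) with $D\ge 6+2\sqrt{H_n}$. Let $x\in M$ and $t<0$.*

**(a)** *With no further assumption on curvature or entropy,*
$$
R(x,t)\ge\frac{a_0/2}{1+\tau+W_t(x)^2/9}.
$$

**(b)** *If the flow is a finite-time singularity model or has bounded curvature on compact time intervals, then*
$$
(1+\tau)R(x,t)\ge\frac{a_0/2}{f_t(x)+C(n)-\mathcal N(\tau)},
$$
*and the denominator is at least $1$.*

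Since $\mathcal N(\tau)\ge\mu_\infty$, part (b) implies the theorem of [CCMZ] in full, with
$$
c=a_0/2,\qquad \underline D=6+2\sqrt{H_n}.
$$
In [CCMZ] both constants depend on $\mu_\infty$.

## 2. Standard facts

For $s<t\le0$ let $P_{s,t}\varphi(x)=\int_M K(x,t\,|\,y,s)\varphi(y)\,dg_s(y)$. Below, $\varphi$ is continuous and compactly supported.

**(H1) Conservation and reproduction.** We have $P_{s,t}1=1$ and $P_{t,0}P_{s,t}=P_{s,0}$. Hence $\nu_t$ is a probability measure, and $\int P_{s,t}\varphi\,d\nu_t=\int\varphi\,d\nu_s$.

**(H2) Lipschitz bounds are preserved.** If $\varphi$ is $\Lambda$-Lipschitz for $g_s$, then $P_{s,t}\varphi$ is $\Lambda$-Lipschitz for $g_t$.

This comes from Bochner's formula: if $\Box u=0$ along a Ricci flow, then $\Box|\nabla u|^2=-2|\nabla^2u|^2\le0$. See [B1, §2.3].

**(H3) Comparison with $R$.** We have $R\ge0$. If $0\le\varphi\le R(\cdot,s)$, then $P_{s,t}\varphi\le R(\cdot,t)$.

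Nonnegativity holds on every complete ancient flow by [Ch, Corollary 2.5]. Since also $\Box R=2|\operatorname{Ric}|^2\ge0$, the function $R$ dominates the Dirichlet solutions with initial value $\varphi$ on an exhaustion of $M$. These solutions increase to $P_{s,t}\varphi$.

Part (a) uses only these three facts. To express the result in terms of $f_t$, we use the same estimate with which the proof in [CCMZ] begins.

**Bamler's Gaussian bound** ([B1, Theorem 7.2] with $\varepsilon=\frac12$; for noncompact $M$ see [CMZ1, §3.1] or [B4, Appendix A]). *On a complete Ricci flow over $[t,0]$ with bounded curvature and $R\ge-1/\tau$, the point $(o,0)$ has $H_n$-centers $(z_t,t)$, and each of them satisfies*
$$
K(o,0\,|\,x,t)\le C_0(n)\,\tau^{-n/2}\exp\Big(-\mathcal N(\tau)-\frac{2\,d_t(x,z_t)^2}{17\,\tau}\Big).
$$

By (1), $W_t(x)^2\le\frac{18}{17}d_t(x,z_t)^2+18H_n\tau$. Taking logarithms in the Gaussian bound therefore gives
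$$
\frac{W_t(x)^2}{9\tau}\le f_t(x)-\mathcal N(\tau)+C_1(n). \tag{G}
$$

All of this is standard when the curvature is bounded on compact time intervals. A singularity model is not assumed to have that property. For completeness, the appendix checks (H1) and (H2) on every complete flow, and (G) on singularity models.

## 3. Proof of Theorem 1

Fix $(x,t)$. Define an earlier time $s<t$ and a radius $L$ by
$$
|s|=\tau+\frac{W_t(x)^2}{9},\qquad L=D\sqrt{1+|s|}.
$$
Consider the tent function at time $s$ and its heat evolution to time $t$:
$$
\varphi=\max\Big\{1-\frac{d_s(z_s,\cdot)}{L},\,0\Big\},\qquad u=P_{s,t}\varphi .
$$
By (S) and $R\ge0$, we have $R(\cdot,s)\ge\frac{a_0}{1+|s|}\varphi$ on all of $M$. So (H3) gives
$$
R(x,t)\ge\frac{a_0}{1+|s|}\,u(x). \tag{2}
$$
By (H2), $u(x)\ge u(y)-d_t(x,y)/L$ for every $y\in M$. Integrate in $y$ against $\nu_t$ and use (H1):
$$
u(x)\ \ge\ \int_M\varphi\,d\nu_s-\frac{W_t(x)}{L}\ \ge\ 1-\frac{W_s(z_s)+W_t(x)}{L}.
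$$
Now $W_s(z_s)\le\sqrt{H_n|s|}$ by (1), and $W_t(x)\le3\sqrt{|s|}$ by the choice of $s$. Hence
$$
u(x)\ge1-\frac{\sqrt{H_n}+3}{D}\ge\frac12 .
$$
Together with (2), this proves (a).

By (G),
$$
1+\tau+\frac{W_t(x)^2}{9}\ \le\ (1+\tau)\Big(1+\frac{W_t(x)^2}{9\tau}\Big)\ \le\ (1+\tau)\big(f_t(x)+C_1+1-\mathcal N(\tau)\big).
$$
So (a) implies (b), with $C(n)=C_1+1$. ∎

## 4. Remarks

**Comparison with the original proof.** Both proofs use $R\ge0$, $\Box R\ge0$ and the Gaussian bound. Here the Gaussian bound enters only in the last display, after the curvature estimate has been proved. The following parts of the original proof are no longer needed:

- Perelman's differential Harnack inequality and the evolution equation of $f_t$;
- the construction of the two-term barrier;
- the three boundary estimates and the analysis of a negative minimum;
- the control of the motion of $z_t$ by Perelman's $\ell$-distance.

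They are replaced by (H2). For each $(x,t)$, hypothesis (S) is used at a single time.

**Origin of the method.** Fact (H2) is dual to the monotonicity of the $1$-Wasserstein distance between conjugate heat kernels [B1, Lemma 2.7]; compare McCann and Topping [MT]. Using it to compare two such kernels far in the past is a familiar device, found for example in [B4, §2]. The step taken here is to apply it to a tent under $R$, at a time when the ball in (S) has become large compared with $W_t(x)$.

**The final time.** The proof of (a) also works for $t=0$ and $x\ne o$, with $\nu_0=\delta_o$. By continuity,
$$
R(x,0)\ge\frac{a_0/2}{1+d_0(o,x)^2/9}\qquad\text{for all }x\in M.
$$
So (S) gives a quadratic lower bound in the distance directly. In [CCMZ, Corollary 2.7], on four-dimensional steady solitons, this step also requires a Gaussian lower bound for the heat kernel.

## Appendix. The standard facts without a curvature bound

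This appendix is needed only when the curvature may be unbounded on compact time intervals. It does not involve (S). In [CCMZ], the Gaussian bound and the Harnack inequality are applied to singularity models without further comment.

### A.1. (H1) and (H2) on a complete flow

The reproduction formula is inherited from the Dirichlet kernels by monotone convergence. The identity $P_{s,t}1=1$ is due to Kuwada and Philipowski [KP, Theorem 1]. Both it and (H2) follow from the cutoff argument of Chen [Ch], in the following form.

**Lemma.** *Let $q$ be continuous on $M\times[s,0]$, with $q(\cdot,s)\le0$. Suppose that on $\{q>0\}$ it is smooth and satisfies $\Box q\le-\varepsilon q^2$ for some $\varepsilon>0$. Then $q\le0$.*

*Proof.* Let $d(x,t)=d_t(o,x)$. By completeness, the sublevel sets of $d$ in $M\times[s,0]$ are compact. In particular, $\operatorname{Ric}\le(n-1)\kappa$ on $\{d\le1\}$ for some $\kappa\ge0$. By [P, Lemma 8.3(a)],
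$$
\Box d\ge-(n-1)\big(\tfrac23\kappa+1\big)\quad\text{on }\{d>1\}
$$
in the barrier sense.

Choose a smooth nonincreasing $\psi$ with $\psi=1$ on $[0,1]$, $\psi=0$ on $[2,\infty)$ and $(\psi')^2\le C\psi$. For $k\ge2$ put $\eta=\psi(d/k)$. Where $\eta>0$ we have $\Box\eta+2|\nabla\eta|^2/\eta\le C'/k$, with $C'$ independent of $k$.

At a positive maximum of $\eta q$ we may treat $d$ as smooth, by Calabi's trick. There $\nabla q=-q\nabla\eta/\eta$, and so
$$
0\le\Box(\eta q)=\eta\,\Box q+q\Big(\Box\eta+\frac{2|\nabla\eta|^2}{\eta}\Big)\le-\varepsilon\eta q^2+\frac{C'q}{k}.
$$
Thus $\eta q\le C'/(\varepsilon k)$ everywhere. Let $k\to\infty$. ∎

For (H1), take $q=e^{s-t}(1-P_{s,t}1)$. Then $0\le q\le1$ and $\Box q=-q\le-q^2$, so $q=0$.

For (H2), by scaling and uniform approximation we may assume that $\varphi\in C_c^\infty(M)$, $|\varphi|\le1$ and $|\nabla\varphi|\le\Lambda$. Let $u(\cdot,t)=P_{s,t}\varphi$, so that $|u|\le1$, and take
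$$
q=|\nabla u|-\Lambda-\varepsilon(1-u^2).
$$
On $\{q>0\}$ we have $|\nabla u|\ge q>0$, and $\Box|\nabla u|\le0$ by Bochner's formula and Kato's inequality. Since $\Box u^2=-2|\nabla u|^2$, it follows that $\Box q\le-2\varepsilon q^2$ there. Hence $q\le0$. Letting $\varepsilon\to0$ gives $|\nabla u|\le\Lambda$.

### A.2. (G) on a singularity model

Let $g^i$ be the rescaled closed flows converging to $(M,g_t)$. Their scalar curvatures have lower bounds tending to $0$. By Perelman's entropy monotonicity [P], all their pointed Nash entropies are at least $-Y$, for a fixed $Y$ (see [B1, §5]).

A noncollapsed $\mathbb F$-convergent sequence converges smoothly, together with its heat kernels, on the regular part of the limit ([B3, Theorem 2.5] and [B2, Theorem 9.21]). Here the regular part is $M\times(-\infty,0)$. The limit kernel represents every bounded solution of the heat equation [B3, Theorem 2.4(d)], so it equals $K$. We suppress the embeddings that realize the convergence.

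Fix $t<0$. As $b\uparrow0$, we have $K(o,b\,|\,\cdot,t)\to K(o,0\,|\,\cdot,t)$ locally uniformly. A diagonal argument therefore gives base points $(o_i,b_i)$ in the flows $g^i$, with $b_i\to0$, whose conjugate heat kernels at time $t$,
$$
k_i=(4\pi\tau_i)^{-n/2}e^{-f_i},\qquad \tau_i=b_i-t,
$$
converge locally uniformly to $K(o,0\,|\,\cdot,t)$. Let $W_i$ and $\mathcal N_i$ be the corresponding mean distances and entropies. For large $i$, inequality (G) on the closed flow $g^i$ reads
$$
\frac{W_i^2}{9\tau_i}+\mathcal N_i\le f_i+C_1. \tag{3}
$$

In particular $f_i+B\ge0$, where $B=Y+C_1$. Distances converge locally because $g_t$ is complete, and the measures $k_i\,dg^i_t$ and $\nu_t$ all have mass one. Fatou's lemma, applied to $(f_i+B)k_i$ and to $d_{g^i_t}(x,\cdot)\,k_i$, gives
$$
\mathcal N(\tau)\le\liminf_i\mathcal N_i,\qquad W_t(x)\le\liminf_iW_i(x).
$$
So (3) passes to the limit and yields (G). We also obtain $f_t\ge-B$ for every $t<0$, so $\mu_\infty$ is finite.
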